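\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde L}
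\newcommand{\dl}{d_{\rm loc}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\title[Prescribed expanders and genus increase]{Prescribed Expanders and Genus Increase without a Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
J.~Chen proved that a compact hypersurface with an isolated conical singularity admits a mean curvature flow modeled on a prescribed expander, provided that it approaches its cone at a power rate. We show that no rate is needed for a homologically essential compact family of expanders, and in particular for a nondegenerate expander. Using Smith theory, we find essential families of arbitrarily large genus on the cones of Hoffman--Mart\'in--White. Hence every closed flow in $\R^3$ whose first singularity is a single point modeled on one of their shrinkers has continuations with arbitrarily large genus increase. For an arbitrary expander, we replace the power rate by a bound $c|\log r|^{-2}$ on the relative height alone, and we show that this order is optimal.
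\end{abstract}
\maketitle

\section{Introduction}

Ilmanen \cite{Ilmanen} conjectured that the genus of a surface moving by mean curvature drops at every singularity other than a neckpinch or a shrinking sphere. Hoffman--Mart\'in--White \cite{HMW} found noncompact counterexamples, and Chen \cite{Chen} found closed ones. Chen's examples start from a particular flow, built in \cite{CLSZ}, whose singular slice approaches its tangent cone at a power rate. No such rate is known for a general flow with an asymptotically conical singularity: the uniqueness theorem of Chodosh--Schulze \cite{CS} rests on a \L ojasiewicz inequality, which allows logarithmic convergence.

We show that genus increase depends only on the singularity model, and not on the incoming flow. We also find the optimal rate under which an arbitrary expander can be prescribed.

Let $n\ge2$, and let $\cC\subset\R^{n+1}$ be a cone with smooth closed embedded link. An expander is a hypersurface $E$ with $\vec H=x^\perp/2$, so that $\sqrt t\,E$ moves by mean curvature. Let $\cE$ be the space of smooth properly embedded expanders that are smoothly asymptotic to $\cC$ with multiplicity one. They need not be connected. We give $\cE$ the topology of locally smooth convergence with multiplicity one.

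A compact set $M_0$ has an \emph{isolated conical singularity with cone $\cC$} if $M_0\setminus\{0\}$ is a smooth embedded hypersurface which, near the origin, is the normal graph over $\cC$ of a function $h$ with
\begin{equation}\label{eq:conical}
 |\nabla^jh(q)|=o(|q|^{1-j})\quad\text{as }q\to0,\qquad j\ge0 .
\end{equation}
This says only that $\lambda^{-1}M_0\to\cC$ smoothly away from the origin as $\lambda\downarrow0$. Put
\[
 \omega(r)=\sup_{0<|q|\le r}|h(q)|/|q| .
\]
A \emph{flow out of $M_0$} is a mean curvature flow of smooth closed embedded hypersurfaces $M_t$, $0<t\le T$, with three properties: it converges to $M_0$ in Hausdorff distance and as varifolds as $t\downarrow0$; it extends smoothly to $t=0$ away from the origin; and $\cH^n(M_t\cap B_R)\le C(R^n+t^{n/2})$. It is \emph{modeled on} $K\subset\cE$ if every sequence $\lambda_i\downarrow0$ has a subsequence along which
\[
 \lambda_i^{-1}M_{\lambda_i^2t}\longrightarrow\sqrt t\,E
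 \quad\text{locally smoothly in }\R^{n+1}\times(0,\infty)
\]
for some $E\in K$. When $K=\{E\}$, no subsequence is needed.

In these terms, \cite[Theorem 1.1]{Chen} gives a flow out of $M_0$ modeled on any connected $E\in\cE$, assuming $|\nabla^jh|\le C_j|q|^{1+\alpha_0-j}$ for some $\alpha_0>0$ and all $j$. Earlier, Chodosh--Daniels-Holgate--Schulze \cite{CDHS} treated the outermost expanders for $n\le6$ by barriers. Those expanders are stable, and outermost flows of surfaces do not increase genus; see the appendix of \cite{HMW}. The space $\cE$ and its degree theory were studied by Bernstein--Wang \cite{BWspace,BWdegree}.

Expanders are critical points of a relative entropy \cite{DS,BWentropy}. We call a compact connected component $K$ of $\cE$ \emph{essential} if its critical groups, in the sense of Morse theory, do not all vanish; see Definition~\ref{def:essential}. A nondegenerate expander, that is, one without decaying Jacobi fields, is essential whatever its index. So is a compact component that is locally minimizing or has nonzero degree.

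\begin{theorem}\label{thm:essential}
Let $M_0$ have an isolated conical singularity with cone $\cC$, and let $K$ be an essential component of $\cE$. Then there is a flow out of $M_0$ modeled on $K$. In particular, for every nondegenerate $E\in\cE$ there is a flow out of $M_0$ modeled on $E$.
\end{theorem}

For arbitrary expanders some rate is necessary. The next theorem contains \cite[Theorem 1.1]{Chen} and identifies the threshold.

\begin{theorem}\label{thm:rate}
\textup{(i)} For every $E\in\cE$ there is $c_E>0$ with the following property. If $M_0$ has an isolated conical singularity with cone $\cC$ and
\[
 \limsup_{r\downarrow0}|\log r|^2\,\omega(r)<c_E,
\]
then there is a flow out of $M_0$ modeled on $E$.

\textup{(ii)} For every $n\ge2$ there are a cone $\cC$, a connected $E\in\cE$, and an $M_0$ for which $|\log r|^2\omega(r)$ is constant for small $r$, such that no flow out of $M_0$ is modeled on $E$.
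\end{theorem}

The results of \cite{CDHS} are stated without a rate, but their barriers are built from a positive Jacobi field of linear growth. That argument does not apply to the expander in (ii), which has a positive decaying Jacobi field and hence, by the maximum principle, no positive one of linear growth.

For $n=2$, let $G_k$ be the group of order $4k$ generated by the reflections in the vertical planes at angles $i\pi/k$ and the half-turns about the horizontal lines at angles $(2i+1)\pi/(2k)$. Let $\eps_0$ be the absolute constant in the main theorem of \cite{HMW}. We call $\cC$ an \emph{HMW cone} if it is invariant under some $G_k$ and its link consists of three curves in $\{|x_3|<\eps_0(x_1^2+x_2^2)^{1/2}\}$, each winding once around the vertical axis. For all large $k$ there is a shrinker of genus $2k-2$ asymptotic to such a cone \cite{HMWshrink,HMW}.

\begin{theorem}\label{thm:genus}
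Let $\cC$ be a $G_k$-invariant HMW cone, and let $j$ be the largest power of two dividing $k$. For every $l\ge1$, the space $\cE$ has an essential component consisting of connected expanders of genus $3^lj-1$. Hence every $M_0$ with an isolated conical singularity with cone $\cC$ admits flows of arbitrarily large genus.
\end{theorem}

Here $M_0$ is not assumed to have any symmetry or any rate of convergence.

\begin{corollary}\label{cor:closed}
Let $M_t^-$, $-1\le t<0$, be any mean curvature flow of connected closed embedded surfaces in $\R^3$ whose only singular point at time $0$ is the origin. Suppose that some tangent flow there is a connected shrinker $\Sigma$ with multiplicity one, smoothly asymptotic to an HMW cone. For each $g=3^lj-1$ as above, the flow continues as an integral Brakke flow $M_t^+$ that is smooth except at $(0,0)$, is almost regular in the sense of \cite{BK}, and satisfies
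\[
 \genus(M^+_{t})-\genus(M^-_{-t})=g-\genus(\Sigma)\qquad\text{for small }t>0.
\]
Every forward tangent flow at $(0,0)$ is a smooth expander of genus $g$.
\end{corollary}

\begin{theorem}\label{thm:riem}
Theorems~\ref{thm:essential}, \ref{thm:rate}\textup{(i)} and \ref{thm:genus} hold in every smooth Riemannian manifold of dimension $n+1$, with $h$ and the rescalings taken in normal coordinates at the singular point.
\end{theorem}

We do not claim that the forward tangent flow is unique when $K$ is not a point. We also do not know whether an $M_0$ as in Theorem~\ref{thm:rate}(ii) can be the singular slice of a smooth flow.

\subsection{Proof ideas}

We glue a finite-dimensional family of hypersurfaces into $M_0$ at scale $\sqrt s$, with the cutoffs of \cite{Chen}, and start the flow at time $s$. A Wa\.zewski argument selects one member that stays near the expanders for a time independent of $s$. Arguments of this kind are used to prescribe shrinkers in \cite{LZ,CLSZ}.

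For Theorem~\ref{thm:essential}, a truncated relative entropy decreases along the rescaled flows, except very near $K$. If every member escaped, the flow would push a nontrivial relative cycle below the critical level. This is the principle behind the Conley index for asymptotically autonomous equations; compare \cite{Janig}. Since $K$ need not be a manifold, we reduce to finite dimensions by a penalization similar to that of White \cite{Whitemin}.

For Theorem~\ref{thm:genus}, the degree computed in \cite{HMW} counts only symmetric surfaces, whereas $M_0$ has no symmetry. We pass to the $2$-group $G_j$. Smith theory then shows that the critical groups taken over all surfaces are nonzero.

For Theorem~\ref{thm:rate}, the neutral modes satisfy roughly $|a'|\lesssim|a|^2+\omega(e^{\tau/2})$, where $\tau=\log t$. The threshold $\tau^{-2}$ is the classical one for the Riccati equation.

Section~\ref{sec:prelim} contains the elliptic theory. Theorems~\ref{thm:essential} and \ref{thm:rate} are proved in Sections~\ref{sec:flow} and \ref{sec:rate}. Section~\ref{sec:genus}, which is independent of Section~\ref{sec:rate}, treats genus increase, and Section~\ref{sec:riem} treats Riemannian manifolds.

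\section{Preliminaries}\label{sec:prelim}

Write $r=|x|$ and $\rho=(1+r^2)^{1/2}$. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and put $\zeta_R(x)=\zeta(|x|/R)$. The rescaled flow of $M_t$ is $\tM_\tau=e^{-\tau/2}M_{e^\tau}$. Its normal velocity is $\vec H-x^\perp/2$.

\subsection{Estimates away from the vertex}

\begin{lemma}\label{lem:pseudo}
There is $c=c(\cC)>0$ with the following property. Let $M_t$, $s\le t<T$, be a smooth properly embedded flow in $B_{8R}\setminus\overline B_{R/8}$. Suppose that $M_s$ is a normal graph over $\cC$ whose height satisfies $\sum_{j\le2}R^{j-1}|\nabla^jh_s|\le c$. Then, for $t-s\le cR^2$, the part of $M_t$ in $B_{2R}\setminus B_{R/2}$ is a normal graph over $\cC$, and
\[
 |\nabla^j(h_t-h_s)|\le C_j(t-s)R^{-1-j}.
\]
The constants depend only on $\cC$ and on bounds for the quantities $R^{i-1}|\nabla^ih_s|$.
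\end{lemma}
\begin{proof}
Take $R=1$. By pseudolocality \cite[Theorem 1.4 and Section 7]{CY}, a flow whose initial slice is a graph of bounded curvature in a ball has bounded curvature in a smaller ball for a definite time. Comparison with shrinking spheres shows that such balls cover the flow in a smaller annulus. The local derivative estimates \cite{EH} bound all derivatives of the curvature. Integrating the equation in time gives the conclusion.
\end{proof}

Applied to $\sqrt t\,E$, the lemma shows that every $E\in\cE$ is, outside a fixed ball, a graph over $\cC$ with height $e$ satisfying
\begin{equation}\label{eq:end}
 |\nabla^je|\le C_jr^{-1-j},
\end{equation}
uniformly in $E$.

\subsection{Graphs over an expander}\label{sec:graphs}

Fix $E\in\cE$, with unit normal $\bn$, shape operator $A=-\nabla\bn$, and $H=\operatorname{tr}A=\frac12x\cdot\bn$. Then $|\nabla^jA|\le C_j\rho^{-1-j}$ and $Ax^T=-2\nabla H$. Put $S=I-uA$, $\xi=S^{-1}\nabla u$, and $\hat g=S^2+\nabla u\otimes\nabla u$. The vector $\bn-\xi$ is normal to the graph $x+u\bn$, so the rescaled flow equation is $u_\tau=\cM(u)$, where
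\begin{equation}\label{eq:M}
 \cM(u)=\tfrac12x\cdot\nabla u-\tfrac12u
 +\hat g^{ij}\bigl(u_{ij}+(SA)_{ij}+2u_i(A\xi)_j+u\nabla_\xi A_{ij}\bigr)-H-u\nabla_\xi H .
\end{equation}
Its linearization is $L=\Delta+\frac12x\cdot\nabla+|A|^2-\frac12$. Write $|u|_j=\sum_{i\le j}\rho^{i-1}|\nabla^iu|$. Wherever $|u_1|_2+|u_2|_2\le\eps\ll1$, formula \eqref{eq:M} gives
\begin{equation}\label{eq:Ltilde}
 \cM(u_1)-\cM(u_2)=\tL(u_1-u_2),\qquad
 \tL=L+O(\eps)\nabla^2+O(\eps\rho^{-1})\nabla+O(\eps\rho^{-2}).
\end{equation}
For radial functions,
\begin{equation}\label{eq:radial}
 L\bigl(\varphi(r^2)\bigr)=(2n+r^2)\varphi'+4|x^T|^2\varphi''+(|A|^2-\tfrac12)\varphi,
 \qquad |x^T|^2=r^2-O(\rho^{-2}).
\end{equation}
In particular, $Le^{-\theta r^2}=((4\theta^2-\theta)r^2+O(1))e^{-\theta r^2}$.

Let $\langle u,v\rangle=\int_Euv\,e^{r^2/4}$. By \cite[Lemma 4.1]{BWdegree}, $L$ is self-adjoint on the corresponding weighted $W^{2,2}$ space and has an orthonormal eigenbasis. Write $L\psi_i=\lambda_i\psi_i$, with $\lambda_i\downarrow-\infty$, and let $m$ be the number of nonnegative $\lambda_i$. We call $E$ \emph{nondegenerate} if no $\lambda_i$ vanishes.

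The metric $\rho^2g_E$ has bounded geometry. Using H\"older norms of this metric, put
\[
 \cX=e^{-r^2/5}C^{4,1/2},\qquad \cY=\rho^2e^{-r^2/5}C^{2,1/2}.
\]
In this metric, $e^{r^2/5}\rho^{-2}(L-\lambda)e^{-r^2/5}$ is uniformly elliptic with bounded smooth coefficients, and its zeroth-order coefficient tends to $-1/25$. After subtracting a compactly supported potential, it is invertible by the maximum principle and Schauder estimates. Hence $L-\lambda:\cX\to\cY$ is Fredholm of index zero. The $\lambda$-eigenfunctions annihilate its range, so a dimension count shows that they all lie in $\cX$.

By \eqref{eq:radial}, $r^{-n-1/2}e^{-r^2/4}$ is a supersolution of $L$ for large $r$. The maximum principle and local estimates therefore give, for $i\le m$,
\begin{equation}\label{eq:psi}
 |\psi_i|+\rho^{-1}|\nabla\psi_i|\le C\rho^{-n-1/2}e^{-r^2/4},\qquad
 \int_{r\ge R}\bigl(|\psi_i|+\rho^{-1}|\nabla\psi_i|\bigr)e^{r^2/4}\le CR^{-1/2}.
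\end{equation}

For small $u\in\cX$ define
\[
 \cA_E(u)=\int_E\Bigl(e^{|x+u\bn|^2/4}\sqrt{\det\hat g}-e^{r^2/4}\Bigr).
\]
The linear part of the integrand vanishes by the expander equation, so the integral converges. The functional is real analytic, and $D\cA_E(u)v=-\langle J\cM(u),v\rangle$ with $J=1+O(|u|+|\nabla u|)$. The map $J\cM:\cX\to\cY$ is also analytic.

We make the usual Lyapunov--Schmidt reduction; compare \cite{Simon}. For small $p\in\R^m$, there is a unique small $U(p)\in\cX$ with $\langle U(p),\psi_i\rangle=p_i$ for $i\le m$ and $J\cM(U(p))\in\operatorname{span}\{\psi_1,\dots,\psi_m\}$. The function $f=\cA_E\circ U$ is analytic, and $J\cM(U(p))=-\sum\partial_if(p)\psi_i$. Split $p=(a,b)$ according to whether $\lambda_i=0$ or $\lambda_i>0$. By the splitting lemma, after an analytic change of coordinates tangent to the identity,
\begin{equation}\label{eq:split}
 f(a,b)=f_0(a)-\tfrac12\|b\|^2,\qquad \|b\|^2=\sum\lambda_ib_i^2,\qquad f_0(a)=O(|a|^3).
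\end{equation}
In these coordinates, uniformly on $E$,
\begin{equation}\label{eq:U}
 \Bigl|\cM(U(p))+\sum\partial_if(p)\psi_i\Bigr|\le C|p||\nabla f(p)|,\qquad
 |\partial_iU(p)-\psi_i|+|U(p)|_4\le C|p|.
\end{equation}

\subsection{The relative entropy}

Fix a reference expander $E_0\in\cE$. Let $\cS$ be the space of smooth properly embedded hypersurfaces that are, outside a compact set, normal graphs over $E_0$ with height satisfying
\begin{equation}\label{eq:gauss}
 |\nabla^jv|\le C_{j,\theta}e^{-\theta r^2}\qquad(j\ge0,\ 0<\theta<\tfrac14).
\end{equation}
We topologize $\cS$ by these seminorms. Thus a sequence converges if it converges locally smoothly and satisfies \eqref{eq:gauss} uniformly outside a fixed ball. A sequence converging in $\cS$ to an expander $E$ consists eventually of graphs over $E$, and their heights tend to zero in $\cX$.

\begin{lemma}\label{lem:decay}
Consider a rescaled flow whose slices are, outside a fixed ball, graphs over $\cC$ satisfying \eqref{eq:end}. Suppose that it is ancient, or that its initial slice satisfies \eqref{eq:gauss}. Then all slices satisfy \eqref{eq:gauss}, with constants depending only on the assumed bounds.
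\end{lemma}
\begin{proof}
The height $v$ over $E_0$ is $O(r^{-1})$ and solves $v_\tau=\tL v$, with $\eps=O(r^{-2})$ in \eqref{eq:Ltilde}. Outside a ball depending on $\theta$, both $e^{-\theta r^2}$ and $e^{-\tau/4}$ are supersolutions. Compare $\pm v$ with $Ce^{-\theta r^2}$. In the ancient case, add $Ce^{-(\tau-\tau_0)/4}$ and let $\tau_0\to-\infty$. The derivative bounds follow by interpolation.
\end{proof}

Hence $\cE\subset\cS$, and the two topologies on $\cE$ agree. The same barrier and Schauder estimates show that the graph of $U(p)$ lies in $\cS$ and depends continuously on $p$. So $\cE$ is homeomorphic near $E$ to the critical set of the analytic function $f$. In particular $\cE$ is locally connected, and its components are open.

For large $R$, let $\Theta_R\Sigma\in\cS$ be obtained from $\Sigma$ by replacing its height $v$ over the ends of $E_0$ by $\zeta_Rv$. This requires only that $\Sigma$ be a graph over $E_0\cap\{R\le r\le2R\}$; the part of $\Sigma$ beyond that annulus is discarded. As $R\to\infty$, $\Theta_R$ tends to the identity uniformly on compact subsets of $\cS$.

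The relative entropy $\cA(\Sigma)$ is the limit, as $R\to\infty$, of the difference between the $e^{r^2/4}$-weighted areas of $\Theta_R\Sigma$ and $E_0$. It is continuous on $\cS$. For graphs over $E$ it equals $\cA(E)+\cA_E$, since the first variations agree. It is therefore locally constant on $\cE$. Along a rescaled flow in a compact subset of $\cS$,
\[
 \frac d{d\tau}\cA=-\cD,\qquad \cD(\Sigma)=\int_\Sigma|\vec H-\tfrac12x^\perp|^2e^{r^2/4}.
\]

\subsection{Essential components}\label{sec:model}

For $\Sigma\in\cS$, let $\sgn_\Sigma$ be the $\pm1$-valued function on $\R^{n+1}\setminus\Sigma$ that changes sign across $\Sigma$. We normalize it at infinity by fixing such a function for $\cC$. Let $\chi_1,\dots,\chi_N$ be an $L^2(\R^{n+1})$-orthonormal basis of the space of products of $e^{-r^2}$ with polynomials of degree at most $d$. For $\Lambda>0$ and $p\in\R^N$, put
\[
 \Pi(\Sigma)=\Bigl(\int_{\R^{n+1}}\chi_i\sgn_\Sigma\Bigr)_{i=1}^N,\qquad
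 \cA_p(\Sigma)=\cA(\Sigma)+\tfrac\Lambda2|\Pi(\Sigma)-p|^2 .
\]

\begin{proposition}\label{prop:model}
Let $K\subset\cE$ be compact and open, and let $d,\Lambda$ be large. Then $\Pi$ is injective on $K$. For $p$ near $\Pi(K)$, the functional $\cA_p$ has a nondegenerate local minimizer $\Sigma_p\in\cS$, continuous in $p$, with $\Sigma_{\Pi(E)}=E$ for $E\in K$. The function $F(p)=\cA_p(\Sigma_p)$ is analytic, and
\begin{equation}\label{eq:F}
 \nabla F(p)=\Lambda(p-\Pi(\Sigma_p)),\qquad F(p)\le\cA_p(\Sigma)
\end{equation}
for all $(\Sigma,p)$ near $\{(E,\Pi(E)):E\in K\}$. The critical set of $F$ is $\Pi(K)$. The index and nullity of $F$ at $\Pi(E)$ are those of $E$.
\end{proposition}
\begin{proof}
Fix $E\in K$ and work with graphs over $E$. Then $\Pi$ is analytic on $\cX$, and $D\Pi_i(0)v=2\int_E\chi_iv$ for a suitable choice of $\bn$. As $d\to\infty$, these functionals separate points of the weighted $L^2$ space, because a measure with Gaussian decay is determined by its moments. Since $L$ has compact resolvent, the form
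\[
 -\langle Lv,v\rangle+\Lambda|D\Pi(0)v|^2
\]
is positive definite for all large $d,\Lambda$. It then controls $\int(v^2+|\nabla v|^2)e^{r^2/4}$. The Hessian of $\cA_p$ at $u$ differs from this form by at most $C(\|u\|_\cX+|p-\Pi(E)|)$ times the same integral. So $\cA_p$ is strictly convex on a small ball of $\cX$ when $p$ is near $\Pi(E)$.

The linearized Euler--Lagrange operator is an injective finite-rank perturbation of $L:\cX\to\cY$, and is thus invertible. The implicit function theorem gives a unique critical point of $\cA_p$ in the ball, analytic in $p$, and it minimizes $\cA_p$ there. It satisfies $\cM(u)=O(e^{-r^2})$, so its graph lies in $\cS$, continuously in $p$, as for $U(p)$.

The positivity above persists for nearby members of $K$, and uniqueness of the critical point shows that $\Pi|_K$ is injective near $E$. Both properties are preserved when $d$ or $\Lambda$ increases. Any two members of $K$ are separated by $\Pi$ for large $d$. By compactness, one choice of $d,\Lambda$ works on all of $K$ and makes $\Pi|_K$ injective. The projection $(\Sigma,p)\mapsto p$ from the set of critical pairs is now a local homeomorphism near the compact set $\{(E,\Pi(E))\}$, and is injective on that set. It is therefore injective on a neighborhood, which defines $\Sigma_p$.

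Formula \eqref{eq:F} follows from minimality. If $\nabla F(p)=0$, then $\Sigma_p$ is an expander near $K$, so it belongs to $K$. Finally, consider the Hessian of $(u,p)\mapsto\cA_p(u)$. Eliminating $p$ splits it into $D^2\cA_E$ and a positive definite form. Eliminating $u$ splits it into $D^2F$ and a positive definite form. This proves the last assertion.
\end{proof}

Let $K$ now be a compact component, and subtract a constant so that $\cA=0$ on $K$. Inside a fixed small neighborhood of $\Pi(K)$, put
\[
 V_\delta=\{|\nabla F|<\delta\},\qquad V_\delta^-=V_\delta\cap\{F<0\}.
\]
Apply the trivialization theorem for subanalytic maps \cite[Chapter 9]{vdD} to $|\nabla F|^2$. It shows that for small $\delta$ the inclusions between these pairs are homotopy equivalences. Their homology groups are the critical groups of $F$ at $\Pi(K)$, and they satisfy the Poincar\'e--Hopf formula \cite{Chang,CG}
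\begin{equation}\label{eq:PH}
 \chi(V_\delta,V_\delta^-)=\deg(\nabla F,V_\delta,0).
\end{equation}

\begin{definition}\label{def:essential}
A compact component $K$ of $\cE$ is \emph{essential} if, for some $d,\Lambda$ as above and some coefficient field, $H_*(V_\delta,V_\delta^-)\ne0$ for small $\delta$.
\end{definition}

If $E$ is nondegenerate, then $\{E\}$ is a component and $\Pi(E)$ is a nondegenerate critical point of $F$. So $\{E\}$ is essential by \eqref{eq:PH}. If $\cA\ge0$ near $K$, then $V_\delta^-$ is empty, and $K$ is again essential.

\section{Flow from a conical hypersurface}\label{sec:flow}

\subsection{The approximating flows}\label{sec:approx}

Let $\cP\subset\cS$ be compact. Choose $R'$ so large that each $\Sigma\in\cP$ is, outside $B_{R'/2}$, a small graph over $\cC$, with height $e_\Sigma$. For small $r_0$ and $s\ll r_0^2$, take the graph over $\cC$ of
\begin{equation}\label{eq:glue}
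 \bigl(1-\zeta_{R'\sqrt s}(q)\bigr)h(q)+\zeta_{4r_0}(q)\sqrt s\,e_\Sigma(q/\sqrt s),
 \qquad R'\sqrt s\le|q|\le8r_0 .
\end{equation}
Complete it by $\sqrt s\,\Sigma$ on the inside and by $M_0$ on the outside. The \emph{approximating flow} is the mean curvature flow starting from this closed embedded hypersurface at time $s=e^{\tau_0}$. It depends continuously on $\Sigma$ while it is smooth.

By \eqref{eq:conical} and Lemma~\ref{lem:pseudo}, there are $R_1$ and $T_0$, independent of $s$ and $\Sigma$, such that the following holds while the flow is smooth and $t\le T_0$. For $R_1\sqrt t\le|q|\le2r_0$, the hypersurface $M_t$ is a graph over $\cC$ with
\begin{equation}\label{eq:ext}
 |\nabla^j(h_t-h)|\le C_jt|q|^{-1-j}.
\end{equation}
By the proof of the same lemma, outside $B_{r_0}$ it is a graph over $M_0$ whose height is $O(t)$ in every $C^j$ norm.

Suppose in addition that, in $B_{2R_1}$, the slices $\tM_\tau$ have so far been $C^2$-small graphs over members of a fixed compact subset of $\cE$. We then say that the flow is \emph{controlled}. In this case $|A|\le Ct^{-1/2}$ everywhere, so the flow can be continued. The derivative estimates and the bounds at time $s$ give
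\begin{equation}\label{eq:curv}
 |\nabla^jA|\le C_jt^{-(1+j)/2}.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $s_i\downarrow0$ and $0<T\le T_0$. A sequence of approximating flows that are controlled on $[s_i,T]$ subconverges to a flow out of $M_0$ satisfying \eqref{eq:ext} and \eqref{eq:curv}.
\end{lemma}
\begin{proof}
Estimate \eqref{eq:curv} and the graphical descriptions give a smooth closed embedded limit. The exterior estimates give smooth extension to $t=0$ away from the origin. The part in $B_{2R_1\sqrt t}$ has area $O(t^{n/2})$, and the rest consists of graphs of bounded slope over $\cC$ and $M_0$. This gives the area bound, and with it Hausdorff and varifold convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:essential}}

Fix $V=V_{\delta_0}$ with $\delta_0$ small, and write $V^-=V^-_{\delta_0}$. By \eqref{eq:F}, there is an open neighborhood $\cU$ of $K$ in $\cS$ such that
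\begin{equation}\label{eq:cU}
 \cU\cap\cE=K,\qquad \Pi(\cU)\subset V,\qquad F\circ\Pi\le\cA\ \text{ on }\cU .
\end{equation}
Use the approximating flows with $\cP=\{\Sigma_p:p\in\overline V\}$. Let $\dl$ be a metric inducing locally smooth convergence of hypersurfaces with multiplicity one. Follow each flow as long as $\dl(\tM_\tau,K)\le\eps$ and $t\le T_0$. For small $\eps$, it is controlled during this time.

\emph{Step 1: limits at small scales.} Take a sequence of these flows and translate them by times $\tau_i\to-\infty$. By \eqref{eq:curv}, a subsequence converges locally smoothly to a rescaled flow. The limit is ancient or starts at a member of $\cP$. Its slices satisfy \eqref{eq:end}, by \eqref{eq:conical} and \eqref{eq:ext}. By Lemma~\ref{lem:decay}, the slices of all such limits lie in a fixed compact set $\cZ\subset\cS$. Since $\dl$ induces the topology of $\cZ$, we may decrease $\eps$, and shrink $\cZ$ accordingly, so that $\cZ\subset\cU$. On $\cZ$, the function $\cD$ then vanishes only at members of $K$.

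Choose $\cD_0>0$ with $\cD\ge2\cD_0$ on $\cZ\cap\{\dl(\cdot,K)\ge\eps/4\}$. By the same compactness, there is $\ell>0$ such that, for very negative $\tau$, a flow needs time at least $\ell$ to pass from distance $\eps/2$ to distance $\eps$ from $K$. Put $c=\ell\cD_0/3$.

\emph{Step 2: a cycle.} Choose $\delta<\delta_0$ so small that $\dl(\Sigma_p,K)<\eps/4$ and $|\cA(\Sigma_p)|<c/2$ on $V_\delta$. Since $K$ is essential, there is a compact pair $(P,P^-)\subset(V_\delta,V_\delta^-)$ whose inclusion in $(V,V^-)$ is nonzero on homology. Choose $c'\in(0,c)$ such that $\cA(\Sigma_p)\le F(p)\le-2c'$ on $P^-$.

For small $\delta$, each point $q$ of the segment from $p$ to $\Pi(\Sigma_p)$ lies in $V$, and \eqref{eq:F} gives $F(q)\le\cA_q(\Sigma_p)\le F(p)$. Hence the map of pairs
\begin{equation}\label{eq:cycle}
 (P,P^-)\to(V,V^-),\qquad p\mapsto\Pi(\Sigma_p),
\end{equation}
is homotopic to the inclusion and is nonzero on homology.

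\emph{Step 3: an approximate Lyapunov function.} Put $\alpha(\tau)=\cA(\Theta_R\tM_\tau)$. For fixed $R$, both $\alpha$ and $\alpha'$ are functions of the slice, continuous for $\dl$. As $R\to\infty$, these functions converge to $\cA$ and $-\cD$ uniformly on $\cZ$, by \eqref{eq:gauss} and the first variation formula.

Given $\eta>0$, choose first $R$ large and then $\tau_1$ very negative. By Step~1, every slice under consideration with $\tau\le\tau_1$ satisfies $\Theta_R\tM_\tau\in\cU$ and
\[
 \dl(\tM_\tau,\Sigma)+|\alpha(\tau)-\cA(\Sigma)|+|\alpha'(\tau)+\cD(\Sigma)|<\eta
 \qquad\text{for some }\Sigma\in\cZ .
\]
The function $\cD$ has a positive lower bound on $\cZ\cap\{|\cA|\ge c'/2\}$. So for small $\eta$,
\begin{equation}\label{eq:lyap}
 \alpha'<0\ \text{ if }|\alpha|\ge c',\qquad
 \alpha'\le-\cD_0\ \text{ if }\dl(\tM_\tau,K)\ge\eps/2 .
\end{equation}
The same choices make $\Theta_R\tM_{\tau_0}$ as close to $\Sigma_p$ as we wish, for all $\tau_0<\tau_1$. We may therefore assume that $\dl(\tM_{\tau_0},K)<\eps/2$ and $|\alpha(\tau_0)|<c$ on $P$, that $\alpha(\tau_0)<-c'$ on $P^-$, and that $p\mapsto\Pi(\Theta_R\tM_{\tau_0})$ is homotopic to \eqref{eq:cycle} as a map of pairs.

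\emph{Step 4: one flow is trapped.} Fix $\tau_0<\tau_1$. By \eqref{eq:lyap}, $\alpha$ stays below $c$. Passing from distance $\eps/2$ to distance $\eps$ would lower $\alpha$ by at least $3c$. So no flow reaches distance $\eps$ from $K$ before $\alpha$ reaches $-c$.

Suppose that $\alpha$ reaches $-c$ before time $\tau_1$ for every $p\in P$. The crossing is transverse, so the first such time is continuous in $p$. Follow $\Pi(\Theta_R\tM_\tau)$ up to that time. By \eqref{eq:cU} and \eqref{eq:lyap}, this is a homotopy of maps $(P,P^-)\to(V,V^-)$ whose final map has image in $V^-$. That contradicts Step~2. Hence some flow stays within distance $\eps$ of $K$ on $[\tau_0,\tau_1]$.

\emph{Step 5: the limit.} Let $\tau_0\to-\infty$. Lemma~\ref{lem:limit} gives a flow out of $M_0$. By Step~1 and a diagonal argument, its translates by any $\tau_i\to-\infty$ subconverge to an eternal rescaled flow in $\cZ$. Along this limit $\cA$ is bounded and nonincreasing. So $\cD\to0$ along sequences of times tending to $+\infty$ and to $-\infty$. The corresponding slices approach $K$, where $\cA=0$. Hence $\cA$ is constant along the limit, which is therefore a stationary member of $K$. \qed

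\section{Arbitrary expanders and the optimal rate}\label{sec:rate}

\subsection{The reduced equation}

Fix $E\in\cE$ and use the notation of Subsection~\ref{sec:graphs}. Fix $\gamma\in(0,1/8)$ smaller than half of every nonzero $|\lambda_i|$. A \emph{gauge} is a positive $C^1$ function $\varpi$ on $\R$ with $0\le\varpi'\le\gamma\varpi$. For instance, $c\tau^{-2}$ agrees with a gauge for very negative $\tau$.

Let $I$ be $[\tau_0,\tau_1]$ or $(-\infty,\tau_1]$, and put
\[
 \Omega=\{(x,\tau)\in E\times I:\ |x|\le r_0e^{-\tau/2}\},\qquad\text{where } r_0e^{-\tau_1/2}\ge3R .
\]
Let $u,z$ be smooth on $\Omega$, with $|u|_4+|z|_4\le\eps\le R^{-2}$. For large $R$, \eqref{eq:psi} and the inverse function theorem give a unique small $p(\tau)\in\R^m$ such that
\[
 w=u-z-U(p)\quad\text{satisfies}\quad\langle w,\zeta_R\psi_i\rangle=0\qquad(i\le m).
\]
Moreover $|p|\le CR\eps$. Put
\[
 \sigma=u_\tau-\cM(u)+\cM(z+U(p))-\cM(U(p))-z_\tau,\qquad
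 \bar\sigma=(\langle\sigma,\zeta_R\psi_i\rangle)_{i\le m}.
\]

\begin{proposition}\label{prop:reduced}
Let $\eta>0$. For every sufficiently large $R$ there is $\eps=\eps(E,\eta,R)>0$ with the following property. Suppose that $w$ is bounded and that, for some gauge $\varpi$,
\[
 |\sigma|\le\varpi(\tau)\ \text{ on }\Omega,\qquad
 |w|\le\eps\rho\,\varpi(\tau+2\log\rho)\ \text{ on the parabolic boundary of }\Omega .
\]
Then, with $Y=|\nabla f(p)|+\varpi$ and $C=C(E)$,
\[
 |p'+\nabla f(p)-\bar\sigma|\le\eta Y,\qquad |w|\le C\rho^2Y .
\]
\end{proposition}
\begin{proof}
Below, $o(1)$ denotes a quantity that is at most $C(E)R^{-1/2}$ once $\eps$ is small in terms of $R$. By \eqref{eq:Ltilde},
\[
 w_\tau=\tL w+\Xi,\qquad \Xi=\cM(U(p))-DU(p)p'+\sigma .
\]
Put $W(\tau)=\sup_{B_{2R}}|w|$ and $X(\tau)=\sup|\Xi|$. For $\varphi\ge0$ on $I$, write
\[
 \varphi^*(\tau)=\sup_{\tau'\le\tau}e^{-\gamma(\tau-\tau')}\varphi(\tau').
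\]

\emph{Step 1: the equation for $p$.} Differentiating the orthogonality conditions gives
\[
 \langle\Xi,\zeta_R\psi_i\rangle=-\langle w,(L-\lambda_i)(\zeta_R\psi_i)\rangle-\langle(\tL-L)w,\zeta_R\psi_i\rangle .
\]
The first term on the right is $o(1)W$ by \eqref{eq:psi}. After integration by parts, the second is at most $C(R)\eps W$. Using \eqref{eq:U} on the left and absorbing $o(1)|p'|$, we obtain
\begin{equation}\label{eq:step1}
 |p'+\nabla f-\bar\sigma|\le o(1)(W+Y),\qquad X\le CY+o(1)W .
\end{equation}

\emph{Step 2: barriers.} By \eqref{eq:Ltilde} and $x\cdot\nabla\rho\le\rho$, there is $R_0=R_0(E)$ such that, for $r\ge R_0$,
\[
 (\partial_\tau-\tL)e^{-\gamma\tau}\ge\tfrac14e^{-\gamma\tau},\qquad
 (\partial_\tau-\tL)(\rho+1)\ge0,\qquad
 (\partial_\tau-\tL)\bigl(e^{\tau/2}(\rho^2+\rho)\bigr)\ge0 .
\]
Put $W_0(\tau)=\sup_{B_{R_0}}|w|$, and fix $\tau$. For $\tau'\le\tau$ we have $\varpi(\tau'+2\log\rho)\le\varpi(\tau)(1+e^{(\tau'-\tau)/2}\rho)$. The maximum principle on $\{r\ge R_0\}$ thus bounds $|w(\cdot,\tau')|$ by
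\[
 4(W_0+X)^*(\tau)e^{\gamma(\tau-\tau')}
 +\eps\varpi(\tau)\bigl(\rho+1+e^{(\tau'-\tau)/2}(\rho^2+\rho)\bigr).
\]
If $I$ is unbounded, first add $e^{-\gamma(\tau'-\tau_0)}\sup|w|$ and then let $\tau_0\to-\infty$. Hence
\begin{equation}\label{eq:step2}
 |w|\le4(W_0+X)^*+4\eps\varpi\rho^2 .
\end{equation}
Since $\eps R^2\le1$, this and \eqref{eq:step1} give $W^*+X^*\le C(W_0^*+Y^*)$.

\emph{Step 3: $W_0^*\le CY^*$.} Suppose not. Then there are examples with $R_k\to\infty$ and times $\tau_k$ at which $W_0\ge\frac12W_0^*$ and $Y^*/W_0\to0$. Translate $\tau_k$ to $0$ and divide $w$ by $W_0(\tau_k)$. By \eqref{eq:step1}, the normalized sources tend to zero uniformly on bounded time intervals.

If the initial times stayed bounded, comparison with small multiples of $e^{C\tau}\rho^2$ would show that the normalized functions tend to zero locally uniformly. This contradicts the normalization. So interior $W^{2,q}$ estimates and \eqref{eq:step2} give a nonzero limit $w_\infty$ on $E\times(-\infty,0]$, with
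\[
 \partial_\tau w_\infty=Lw_\infty,\qquad |w_\infty|\le Ce^{-\gamma\tau},\qquad
 \langle w_\infty,\psi_i\rangle=0\quad(i\le m).
\]
The last identity follows from \eqref{eq:psi} and dominated convergence.

Outside a compact set, $e^{-\gamma\tau}e^{-r^2/5}$ and $e^{-2\gamma\tau}\rho^{1/2}$ are supersolutions. Any positive multiple of the second dominates $w_\infty$ at infinity in space and time. Hence $|w_\infty|\le Ce^{-\gamma\tau}e^{-r^2/5}$. We can now integrate by parts to see that $\langle w_\infty,\psi_i\rangle$ is a constant multiple of $e^{\lambda_i\tau}$. For $i>m$ we have $\lambda_i<-2\gamma$, so the constant is zero. Thus $w_\infty=0$, a contradiction.

\emph{Step 4: $Y^*\le CY$.} The previous steps give $|p'+\nabla f-\bar\sigma|\le o(1)Y^*$ and $|w|\le C\rho^2Y^*$. By \eqref{eq:split}, $\nabla^2f\le o(1)$ as a quadratic form. So, almost everywhere,
\[
 \frac d{d\tau}|\nabla f(p)|\ge-o(1)Y^*-C\varpi .
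\]
Integrate from $\tau'$ to $\tau$, multiply by $e^{-\gamma(\tau-\tau')}$, and take the supremum over $\tau'$. This gives $Y^*\le CY+o(1)Y^*$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(i)}

Fix $R,\eps$ from Proposition~\ref{prop:reduced} with $\eta=1/4$. Let $\varpi$ be a gauge equal to $c\tau^{-2}$ for very negative $\tau$, where $c=4c_E$ is chosen below. Then $\omega(e^{\tau/2})\le\varpi(\tau)$ for very negative $\tau$. Use the approximating flows for the graphs of $U(p_0)$, with $p_0$ in a small closed ball, and with $R'\ge4R$. Let $u$ be the height of $\tM_\tau$ over $E$, and take $z=0$. Then $\sigma=0$ and $p(\tau_0)=p_0$.

Take $r_0$ small and $R_1$ large. Then \eqref{eq:conical} and \eqref{eq:ext} give $|u|_4\le\eps/2$ on $\Omega\cap\{r\ge2R_1\}$. If $\tau_1$ is very negative, we also have
\[
 |w|\le10\rho\,\varpi(\tau+2\log\rho)\qquad\text{on the parabolic boundary of }\Omega .
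\]
At time $\tau_0$ this follows from \eqref{eq:glue}, because the rescaled heights over $\cC$ differ by at most $|q|\omega(\sqrt s|q|)$. On the lateral boundary, \eqref{eq:ext} and $U(p)$ contribute a bounded additional error, while the right side tends to infinity as $\tau\to-\infty$.

As long as $|u|_4\le\eps$, Proposition~\ref{prop:reduced} applies with the gauge $10\varpi/\eps$. It gives
\begin{equation}\label{eq:inclusion}
 |p'+\nabla f(p)|\le\tfrac14|\nabla f(p)|+C_1\varpi,\qquad |u|\le C_1\rho^2(|p|+\varpi),
\end{equation}
where $C_1$ depends only on $E$. Interpolate the second bound with \eqref{eq:curv} on $B_{3R_1}$. This improves $|u|_4\le\eps$ to $|u|_4\le\eps/2$ whenever $|p|+\varpi$ is below a constant independent of $s$. By continuity, the flow stays controlled, and \eqref{eq:inclusion} holds, as long as $|p|+\varpi$ stays below that constant.

Consider the boxes
\[
 D_\tau=\{(a,b):\ |a|\le C_3c/|\tau|,\ \|b\|\le C_2\varpi(\tau)\}.
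\]
Suppose for the moment that $|\nabla f_0|\le\varpi$ on $D_\tau$. Choose $C_2=C_2(E)$ large. On the face $\|b\|=C_2\varpi$, \eqref{eq:split} and \eqref{eq:inclusion} give
\[
 \tfrac12(\|b\|^2)'\ge|\nabla_bf|\bigl(\tfrac34|\nabla_bf|-(C_1+1)\varpi\bigr)
 \ge\tfrac12|\nabla_bf|^2>\gamma\|b\|^2 .
\]
So $p$ crosses this face strictly outward. Next choose $C_3=C_3(E)$ so that $|p'|<C_3\varpi$ in $D_\tau$. Since $(c/|\tau|)'=\varpi$, a trajectory starting with $a=0$ cannot reach the other face. Finally, $|\nabla f_0|\le C(C_3c)^2\tau^{-2}$ on $D_\tau$, so our supposition holds if $c=c(E)$ is small.

Take $\tau_1$ very negative, fix $\tau_0<\tau_1$, and start from the ball $\{0\}\times\{\|b\|\le C_2\varpi(\tau_0)\}$. If every trajectory left $D_\tau$ before time $\tau_1$, the direction of $b$ at the exit time would define a retraction of this ball onto its boundary. So some trajectory remains in $D_\tau$ on $[\tau_0,\tau_1]$. If there is no variable $b$, this is immediate.

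Lemma~\ref{lem:limit} now gives a flow out of $M_0$ with $|u|\le C\rho^2/|\tau|$. By \eqref{eq:curv}, it is modeled on $E$. \qed

\subsection{Optimality}

\begin{lemma}\label{lem:fold}
For every $n\ge2$ there is a connected expander of revolution, disjoint from its axis and asymptotic to a double cone, for which $m=1$, $\lambda_1=0$, $\psi_1>0$, and $f(a)=\mu a^3+O(a^4)$ with $\mu>0$.
\end{lemma}
\begin{proof}
Let $(x_1(s),y(s))$ be a unit-speed curve in $\{y>0\}$. Write $T=(\cos\vartheta,\sin\vartheta)$ for its tangent, $\nu=(-\sin\vartheta,\cos\vartheta)$ for its normal, and $\kappa=\vartheta_s$. The weighted area of the hypersurface of revolution is a multiple of $\int e^\phi\,ds$, where
\[
 \phi=(n-1)\log y+\tfrac14(x_1^2+y^2).
\]
The expander equation is $\kappa=\phi_\nu$; subscripts $T,\nu$ denote derivatives of $\phi$ in the plane. The solution through $(0,y_0)$ with $\vartheta=0$ generates an expander smoothly asymptotic to a double cone \cite{ACI,Hel}. For $s>0$ we have $0<\vartheta<\pi/2$, because $\kappa>0$ where $\vartheta=0$ and $\kappa<0$ where $\vartheta=\pi/2$. So $y$ and $\phi$ increase.

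Put $Q=-\Delta\phi=(n-1)y^{-2}-1$, which is decreasing, and $\ell=y^{-1}\cos\vartheta$. Differentiating the equation gives
\begin{equation}\label{eq:ode}
 (\kappa e^\phi)_s=e^\phi\phi_{T\nu}<0,\qquad
 (\kappa+\ell)_s=-\frac{n\sin\vartheta}y(\kappa+\ell)-\frac\kappa2(x_1\cos\vartheta+y\sin\vartheta).
\end{equation}
At a first zero of $\kappa+\ell$ the derivative would be positive, so $\kappa+\ell>0$. For functions of $s$,
\[
 L\psi=e^{-\phi}(e^\phi\psi_s)_s+(\kappa^2-\phi_{\nu\nu})\psi=D_s+Q\psi,
 \qquad D=e^{-\phi}(e^\phi\psi)_s .
\]

Let $\psi$ be the even solution of $L\psi=0$ with $\psi(0)=1$. If $\psi$ stays positive up to a point where $D\ge0$ and $Q\le0$, then it is positive forever. In particular it has no zero if $y_0^2\ge n-1$. As $y_0\downarrow0$, the expander dilated by $1/y_0$ converges to a catenoid, and $\psi$ converges to its Jacobi field $x\cdot\bn$, which changes sign. So the set of $y_0$ for which $\psi$ has a zero is nonempty, bounded and open. Take $y_0$ to be its supremum.

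Then $\psi>0$. Also $D\le0$ wherever $Q<0$, since otherwise $\psi$ would be positive for all nearby $y_0$. In that region $D$ increases, and its limit is zero because $e^\phi\psi>0$. Hence
\begin{equation}\label{eq:mean}
 \int_0^\infty Q\psi\,ds=0 .
\end{equation}
It follows that $Q$ has a unique zero $s_*>0$, that $D<0$ for $s>0$, and that $\psi$ decreases. Since $\psi\le Ce^{-\phi}$, it is a positive eigenfunction. So $m=1$ and $\lambda_1=0$.

Because $L\psi=0$, the number $\mu$ is a positive multiple of the cubic coefficient of $a\mapsto\cA_E(a\psi)$. Expand the weight and the length element $((1-a\kappa\psi)^2+a^2\psi_s^2)^{1/2}$. This shows that $\mu$ is a positive multiple of
\[
 \int_0^\infty e^\phi\Bigl(\kappa\psi\psi_s^2+\bigl(\tfrac16\phi_{\nu\nu\nu}-\tfrac13\kappa^3\bigr)\psi^3\Bigr)ds .
\]
Integrating by parts twice,
\[
 \int_0^\infty e^\phi\kappa\psi\psi_s^2
 =\int_0^\infty\psi^3\Bigl(\tfrac16(e^\phi\kappa_s)_s+\tfrac12e^\phi\kappa(\kappa^2-\phi_{\nu\nu})\Bigr).
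\]
By \eqref{eq:ode}, $e^{-\phi}(e^\phi\kappa_s)_s=\phi_{TT\nu}+\kappa\phi_{\nu\nu}-2\kappa\phi_{TT}-\kappa^3$. So the cubic integral equals
\[
 \frac16\int_0^\infty e^\phi\psi^3(\partial_\nu\Delta\phi-2\kappa\Delta\phi)\,ds
 =\frac13\int_0^\infty e^\phi\psi^3\bigl(\kappa Q+(Q+1)\ell\bigr)ds .
\]

If $\kappa(s_*)<0$, the last bracket is positive everywhere. Indeed, it equals $(\kappa+\ell)Q+\ell>0$ before $s_*$, and $\kappa Q\ge0$ after $s_*$. If $\kappa(s_*)\ge0$, put $Z=\kappa e^\phi\psi^2$. This function decreases while it is positive, and it never becomes positive again. Hence $(Z-Z(s_*))Q\ge0$, and \eqref{eq:mean} gives $\int e^\phi\psi^3\kappa Q=\int ZQ\psi\ge0$. Since $(Q+1)\ell>0$, we get $\mu>0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(ii)}]
Let $E$ be as in Lemma~\ref{lem:fold}, with $\bn$ pointing away from the axis. By \eqref{eq:radial},
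\[
 Lr=\frac nr-\frac{|x^T|^2}{r^3}+|A|^2r>0 .
\]
So there is $\beta>0$ with $\langle Lr,\zeta_R\psi_1\rangle\ge2\beta$ for all large $R$. Fix $B>1/(\beta\mu)$, and let $\varpi$ be a gauge equal to $B\tau^{-2}$ for very negative $\tau$. Take
\[
 h(q)=-|q|\,\varpi(2\log|q|)
\]
near the origin, and cap off the two sheets to obtain $M_0$.

Suppose that some flow out of $M_0$ is modeled on $E$. Lemma~\ref{lem:pseudo}, with $s=0$, gives \eqref{eq:ext}. Let $u$ be the height of $\tM_\tau$ over $E$, and put $z=-r\varpi(\tau+2\log r)$. Given $\eps$, we have $|u|_4+|z|_4\le\eps$ on $\Omega$, with $I=(-\infty,\tau_1]$, once $r_0$ is small and $\tau_1$ is very negative. Moreover $p=a\to0$ as $\tau\to-\infty$.

The function $z$ is the rescaled height $h$, so \eqref{eq:end} and \eqref{eq:ext} show that $u-z$ is bounded. Thus $w$ is bounded, and the boundary hypothesis of Proposition~\ref{prop:reduced} holds for very negative $\tau_1$. Since $z_\tau=\frac12(r\partial_rz-z)$, formula \eqref{eq:Ltilde} gives
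\[
 |\sigma|\le C\rho^{-1}\varpi(\tau+2\log\rho)\le C\varpi(\tau),\qquad C=C(E).
\]
It also gives $\sigma/\varpi\to-Lr$ locally uniformly as $\tau\to-\infty$.

Apply Proposition~\ref{prop:reduced} with the gauge $C\varpi$ and small $\eta$. For all $\tau$ below some $\tau_2$,
\[
 -a'\ge\mu a^2+\beta B\tau^{-2}.
\]
Integrating from $-\infty$ gives $-a\ge\beta B/|\tau|$. The inequality also gives $(-1/a)'\le-\mu$, so $-1/a(\tau)\ge\mu(\tau_2-\tau)$. Letting $\tau\to-\infty$, we get $\beta B\mu\le1$, a contradiction.
\end{proof}

\section{Genus increase and continuation through the singularity}\label{sec:genus}

Let $\cC$, $k$, $j$ be as in Theorem~\ref{thm:genus}, and put $g=3^lj-1$ and $G=G_j$. Since $k/j$ is odd, $G\subset G_k$. So $\cC$ is invariant under $G$, whose order $4j$ is a power of two. Let $\cE_g$ be the set of connected members of $\cE$ of genus $g$. It is open and closed in $\cE$.

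\subsection{The degree of Hoffman--Mart\'in--White}

We use the following results of \cite{HMW}, for the group $G_j$ and the prime $3$. Let $R\ge1$, and let $\Gamma\subset\partial B_R$ be a $G$-invariant union of three disjoint smooth simple closed curves in $\{|x_3|\le\eps_0(x_1^2+x_2^2)^{1/2}\}$, each winding once around the axis. Consider the connected embedded $G$-invariant expanders of genus $g$ in $\overline B_R$ with boundary $\Gamma$.

Such a surface is called \emph{small} if the integral over it of a certain fixed bump function, supported in $B_{1/2}$, is less than $3/2$. This integral never lies in $[4/3,5/3]$. The surface has \emph{type~1} if its slice by the mirror plane $\{x_2=0\}$ contains no closed curve and joins the upper and middle boundary points with $x_1>0$.

The small surfaces of type~1 form an open and closed class. \emph{Its degree is congruent to $\pm1$ modulo $3$, and so is nonzero.} Here the degree is the sum of $(-1)^{\operatorname{index}}$ after a small generic $G$-invariant perturbation of the problem, with the index taken among $G$-invariant variations. This is the degree computation by which the main theorem of \cite{HMW} is proved.

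That theorem also provides a $G$-invariant member of $\cE$. We take it as the reference expander $E_0$, and put $\Gamma_R=E_0\cap\partial B_R$. For large $R$ this is an admissible boundary.

\begin{lemma}\label{lem:compact}
The set $\cE_g$ is compact. Let $R_i\to\infty$, and let $M_i\subset\overline B_{R_i}$ be connected embedded expanders of genus $g$ with boundary $\Gamma_{R_i}$. Then a subsequence converges locally smoothly to a member of $\cE_g$. Outside a fixed ball, these $M_i$ are graphs over $E_0\cap\overline B_{R_i}$ satisfying \eqref{eq:gauss} uniformly.
\end{lemma}

For closely related compactness results, see \cite{BWcompact} and, for boundaries on the cone, \cite{HMW}.

\begin{proof}
\emph{Height.} The flow $\sqrt t\,M_i$, $0<t\le1$, starts at the origin, and its boundary stays within distance $1$ of $\cC$. Comparison with shrinking spheres shows that $M_i$ lies within distance $5$ of $\cC$. So, outside a fixed ball, its points have height $|v|<6$ over $E_0$.

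For large $R_2$ and $0\le c\le6$, formula \eqref{eq:M} shows that the graphs of $\pm(c+6R_2^3r^{-3})$ are strict barriers on $\{r\ge R_2\}$. The boundary $\Gamma_{R_i}$ has height zero, so sliding $c$ down to zero gives $|v|\le Cr^{-3}$. Repeat this on $\{r\ge R_3\}$ with the graphs of $\pm(c+CR_3^{-3}e^{-\theta(r^2-R_3^2)})$. For $R_3$ large in terms of $\theta<1/4$, these have small slope and are again strict barriers. Thus $|v|\le C_\theta e^{-\theta r^2}$ at all points of $M_i$ outside a fixed ball.

\emph{Multiplicity.} Let $x_i\in E_0\cap\overline B_{R_i}$ with $|x_i|\to\infty$, and dilate $M_i$ about $x_i$ by the factor $|x_i|$. The dilated surfaces have locally bounded mean curvature. They converge as sets into a plane, or into a half-plane if the boundary remains in view, in which case the boundary converges smoothly. By \cite{Whitearea}, the set where their areas blow up is empty or is the whole plane. If it is empty, the constancy theorem shows that each varifold limit has constant integer multiplicity. This multiplicity is positive, because the projection of $M_i$ to each end of $E_0\cap B_{R_i}$ has degree one modulo $2$.

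Now consider the area ratio of $M_i$ in $B_{1/|x|}(x)$, for $x\in E_0$ with $R_4\le|x|\le R_i-2/R_i$. If $R_4$ and $i$ are large, this ratio is either close to $1$ or at least nearly $2$. By continuity, the same alternative holds along the whole of each end. The monotonicity formula for expanders \cite[Section 2]{HMW} gives
\[
 \frac{\cH^2(M_i\cap B_r)}{r^2}\le\frac{\cH^1(\Gamma_{R_i})}{2R_i}\longrightarrow\cH^2(\cC\cap B_1).
\]
Taking $r$ fixed and much larger than $R_4$ excludes the second alternative. So all the limits above have multiplicity one. By Allard's interior and boundary regularity theorems \cite{Allard}, $M_i$ is a graph over $E_0$ outside a fixed ball, with $|\nabla^qv|\le C_qr^{q-1}$ for all $q$. Interpolation with the height bound gives \eqref{eq:gauss}.

\emph{The core.} In a fixed large ball, the $M_i$ have bounded area and genus and a uniformly smooth boundary collar. The Gauss--Bonnet theorem bounds their total curvature. A subsequence therefore converges to a smooth embedded expander, smoothly away from finitely many points \cite{Whitecpt}. There are no closed expanders, so each component of the limit meets the collar and has multiplicity one. By Allard's theorem the convergence is smooth everywhere, and the limit lies in $\cE_g$. This last step, together with \eqref{eq:end}, also proves that $\cE_g$ is compact.
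\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}}

Apply Proposition~\ref{prop:model} to $\cE_g$. Each element of $G$ preserves or reverses $\sgn_\cC$. Hence $\Pi$ is equivariant for an orthogonal action of $G$ on $\R^N$. By uniqueness, $p\mapsto\Sigma_p$ is equivariant and $F$ is invariant. A superscript $G$ will denote fixed points.

Let $K_1\subset\cE_g^G$ consist of the expanders whose large truncations are small and of type~1. Both conditions are unchanged by passing to a small invariant normal graph. So $K_1$ is open and closed in $\cE_g^G$. Fix $\delta$ small, and let $O$ be the open and closed part of $V_\delta^G$ that surrounds $\Pi(K_1)$. We claim that
\begin{equation}\label{eq:degree}
 \deg(\nabla F|_{O},O,0)\ne0 .
\end{equation}

To see this, we repeat the reduction with boundary $\Gamma_R$. For $p\in\overline V_\delta$, consider normal graphs with zero boundary values over $\Theta_{R/4}\Sigma_p\cap\overline B_R$. Define $\cA_p$ and $\Pi$ for them by attaching $E_0\setminus B_R$. By \eqref{eq:gauss}, the base surface solves the Euler--Lagrange equation of $\cA_p$ up to an error that tends to zero in $\cY$.

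The linearized Dirichlet problems have inverses $\cY\to\cX$ that are bounded uniformly in $p$ and in large $R$. Indeed, use the barrier $e^{-r^2/5}$ and Schauder estimates up to the boundary in the conformal metric. They bound $\|v\|_\cX$ in terms of the right side, $|D\Pi\,v|$, and the supremum of $|v|$ on a fixed compact set. So a sequence violating the uniform bound would converge to a nonzero element of $\cX$ in the kernel on some $\Sigma_p$. This is excluded by Proposition~\ref{prop:model}.

The implicit function theorem now gives a critical point $\Sigma_p^R$ of $\cA_p$, unique in an $\cX$-ball of fixed radius. It is a nondegenerate minimum, it is smooth and equivariant in $p$, and it converges to $\Sigma_p$ as $R\to\infty$. Put $F_R(p)=\cA_p(\Sigma_p^R)$. Then
\[
 \nabla F_R=\Lambda(p-\Pi(\Sigma_p^R))\longrightarrow\nabla F\qquad\text{uniformly on }\overline V_\delta .
\]
So for large $R$ the two gradients have the same degree on $O$.

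If $p\in O$ is a zero of $\nabla F_R$, then $\Sigma_p^R$ is an invariant expander with boundary $\Gamma_R$. It is a small graph over a truncated member of $K_1$, so it is small, of type~1, and of genus $g$. Conversely, let $M$ be any such expander, with $R$ large, and put $p=\Pi(M)$. Then $M$ is a critical point of $\cA_p$. By Lemma~\ref{lem:compact}, $p\in O$ and $M$ lies in the ball of uniqueness. Hence $M=\Sigma_p^R$ and $\nabla F_R(p)=0$.

For fixed $R$, this correspondence persists under small invariant perturbations of the boundary or the metric. It preserves the invariant index and nullity, as in Proposition~\ref{prop:model}. So the degree of $\nabla F_R$ on $O$ is the degree of \cite{HMW}. This proves \eqref{eq:degree}.

The compact, locally connected set $\cE_g$ has finitely many components. By additivity, one component $K$ makes a nonzero contribution to \eqref{eq:degree}. It contains an invariant expander, so it is $G$-invariant. From now on let $(V_\delta,V_\delta^-)$ be the pair associated with $K$. Apply \eqref{eq:PH} to the restriction of $F$ to $O\cap V_\delta$. It shows that $H_*(V_\delta^G,(V_\delta^-)^G;\Z_2)\ne0$. Since $G$ is a $2$-group, the Smith inequality \cite[Chapter III]{Bredon} gives
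\[
 \dim H_*(V_\delta,V_\delta^-;\Z_2)\ge\dim H_*(V_\delta^G,(V_\delta^-)^G;\Z_2)>0 .
\]
Thus $K$ is essential, and Theorem~\ref{thm:essential} supplies the flow. \qed

\subsection{Proof of Corollary~\ref{cor:closed}}

By \cite[Theorem 1.1 and Corollary 1.2]{CS}, the tangent flow is unique, and the time-zero slice $M_0$ has an isolated conical singularity with the cone of $\Sigma$. Moreover, for small $r$ and $t$ near zero, $M_t^-\cap B_r$ is diffeomorphic to $\Sigma$. Let $M_t^+$ be the flow from Theorem~\ref{thm:genus}. Away from the origin, both flows are smooth up to $t=0$ and have the same trace, so they join smoothly.

Put $\varrho=(|t|+|x|^2)^{1/2}$. Near $(0,0)$, the joined flow satisfies $|A|\le C/\varrho$ and has an embedded tubular neighborhood of width $c\varrho$. It also satisfies $\cH^2(M_t\cap B_R)\le C(R^2+|t|)$. For $t>0$ these bounds follow from Subsection~\ref{sec:approx}. For $t<0$ they follow from smooth convergence to the tangent flow and Lemma~\ref{lem:pseudo}.

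As in \cite[Section 5]{Chen}, these bounds make the area continuous at $t=0$, so Brakke's identity holds across that time. They also make the regularity scale at least $c\varrho$, and $\varrho^{-2}$ is integrable over the flow. The only singular point has density greater than one. So the flow is an almost regular integral Brakke flow.

Outside $B_r$, the slices just before and just after time zero are diffeomorphic. Inside $B_r$, they are connected surfaces with three boundary circles, of genus $\genus(\Sigma)$ and $g$ respectively. Hence $M_t^+$ is connected, and additivity of the Euler characteristic gives the genus formula. \qed

\section{Riemannian ambient manifolds}\label{sec:riem}

\begin{proof}[Proof of Theorem~\ref{thm:riem}]
The flows stay near $M_0$ for a short time, so we may assume that the ambient manifold is closed. Use \eqref{eq:glue} in normal coordinates. The pseudolocality and derivative estimates of \cite{CY} hold uniformly for the rescaled metrics. Hence Subsection~\ref{sec:approx} is unchanged.

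The rescaled metrics converge smoothly to the Euclidean metric as $\tau\to-\infty$. So the limits in the proof of Theorem~\ref{thm:essential} are Euclidean rescaled flows. In Step~3 of that proof, $\alpha'$ depends continuously on the slice and on the rescaled metric, so \eqref{eq:lyap} still holds. This proves Theorem~\ref{thm:essential}, and therefore Theorem~\ref{thm:genus}.

For Theorem~\ref{thm:rate}(i), the metric in normal coordinates $y$ is $\delta_{ij}+O(|y|^2)$, with Christoffel symbols $O(|y|)$. On $\Omega$ we have $|y|\le C\sqrt t\,\rho$ and $|A|\le C/(\sqrt t\,\rho)$. So the normal velocity differs from the Euclidean mean curvature by $O(|y|^2|A|+|y|)=O(\sqrt t\,\rho)$. After rescaling, with $z=0$,
\[
 |\sigma|=|u_\tau-\cM(u)|\le Ce^\tau\rho\le Ce^{\tau/2}\le\varpi(\tau)
\]
for very negative $\tau$. Proposition~\ref{prop:reduced} again gives \eqref{eq:inclusion}, with $C_1$ depending only on $E$. The rest of the proof is the same.
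\end{proof}

\end{document}
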